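\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{{\mathcal X}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\nr}{{\rm nr}}
\newcommand{\zar}{{\rm zar}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\ov}{\overline}
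\newcommand{\wt}{\widetilde}
\newcommand{\Li}{\Lambda_\infty}

\begin{document}
\title[Unramified cohomology via residues]{Unramified cohomology of surfaces over local fields via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the theorem of Krishna--Rathore on the vanishing of the Tate module of $H^3_\nr(X,\Q_\ell/\Z_\ell)$ for smooth projective surfaces over local and strictly local fields. The proof needs no Gersten resolution on a model. It uses neither the theorem of Saito--Sato nor that of Esnault--Wittenberg, and the latter comes out as a corollary. The additional hypothesis at $\ell=2$ is removed.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Objective of the paper}
The third unramified cohomology of a surface controls the kernel of the cycle class map for zero-cycles. Krishna--Rathore \cite{KR} showed that its Tate module vanishes for a large class of surfaces over local and strictly local fields, and they based their study of the Brauer--Manin pairing for open surfaces on this fact. Their proof develops Gersten resolutions for $K_2$ on a regular model. It then combines them with the main theorems of Saito--Sato \cite{SS} and Esnault--Wittenberg \cite{EW}. Our purpose is to prove the vanishing directly, without any of these three ingredients.

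\subsection{Vanishing of unramified cohomology}
Throughout, $R$ is an excellent henselian discrete valuation ring with quotient field $k$ and residue field $\F$, and $\ell$ is a prime invertible in $\F$. We fix a connected smooth projective surface $X$ over $k$ and write
\[
H^3_\nr(X,\Z/\ell^n)=H^0_\zar(X,\sH^3(\mu_{\ell^n}^{\otimes 2})),\qquad
H^3_\nr(X,\Z_\ell)={\varprojlim}_n H^3_\nr(X,\Z/\ell^n).
\]

When $\F$ is finite, we also fix a regular, proper and flat $R$-scheme $\sX$ with generic fiber $X$, whose reduced closed fiber $Y$ has simple normal crossings. The model need not be projective, and its closed fiber need not be reduced. We use the Tate conjecture for divisors on a smooth projective surface $V$ over $\F$ in its equivalent form $T_\ell\Br(V)=0$ (cf.\ \cite[\S~4]{Tate}).

\begin{thm}\label{thm:finite}
Suppose that $\F$ is finite, that the Albanese variety $\Alb_X$ has potentially good reduction, and that the Tate conjecture holds for each irreducible component of $Y$. Then $H^3_\nr(X,\Z_\ell)=0$.
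\end{thm}

This contains \cite[Thm.~1.1]{KR}. There one assumes in addition either a condition $(\star_\ell)$, which is a restriction only when $\ell=2$, or the Tate conjecture for the components of $Y_{\F(\sqrt{-1})}$. The latter implies the Tate conjecture over $\F$, since $T_\ell\Br$ is torsion-free and hence injects under finite extension of the ground field. Our method also shows that the hypothesis on $Y$ is necessary (Remark~\ref{remk:converse}).

The second result contains \cite[Thm.~1.2]{KR}. It requires no model.

\begin{thm}\label{thm:strict}
Suppose that $\F$ is separably closed and that $H^2(\ov X,\Q_\ell(1))$ is algebraic, that is, spanned by classes of divisors. Then $H^3_\nr(X,\Q_\ell/\Z_\ell)$ is finite and $H^3_\nr(X,\Z_\ell)=0$.
\end{thm}

\subsection{Application to cycle class maps}
The first assertion below is the reformulation of the vanishing used in the applications of \cite{KR}. The second is \cite[Thms.~3.1, 4.1]{EW}, which is an input in \cite{KR} and a consequence here.

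\begin{cor}\label{cor:cycle}
Under the hypotheses of either theorem, the map
\[
{\varprojlim}_n H^1_\zar(X,\sH^2(\mu_{\ell^n}^{\otimes 2}))\to H^3(X,\Z_\ell(2))
\]
is bijective, and the map ${\varprojlim}_n\CH_0(X)/\ell^n\to H^4(X,\Z_\ell(2))$ is injective.
\end{cor}

\subsection{Overview of proofs}
There are two ideas. The first is to tensor Chow groups with $\Q_\ell/\Z_\ell$. To kill a cycle there, it suffices to make some multiple of it infinitely $\ell$-divisible, and the multiple may depend on the cycle. We may therefore extend the ground field and use rational coefficients at will, and everything we need about cycles reduces to the Picard group of a curve. This gives Theorem~\ref{thm:strict} in \S~\ref{sec:strict}. In \S~\ref{sec:model} it shows, for finite $\F$, that a class in $H^3_\nr(X,\Z_\ell)$ with no residue along $Y$ is zero.

The second idea, carried out in \S~\ref{sec:residues}, is to take residues twice. The second residues, along the double curves of $Y$, are constant characters. They thus form a $1$-cochain on the dual complex of $Y$. A sum of squares shows that it is a cocycle, and the hypothesis on $\Alb_X$ then forces it to vanish. The first residues now lie in the Tate modules of the Brauer groups of the components, which are zero.

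Several ingredients have precedents. The exact sequence of \S~\ref{sec:coniveau} is due to Bloch--Ogus \cite{BO}. The reduction to Jacobians in Lemma~\ref{lem:zero-cycles} is classical (see \cite{CT} for this circle of ideas), and the weight argument in Proposition~\ref{prop:model} is that of \cite{CTSS}. For projective $\sX$, the results of \S~\ref{sec:model} follow from the much finer theorem of Saito--Sato \cite{SS}. The idea of passing a relative curve through a one-cycle comes from their work and from Bloch's appendix to \cite{EW}. Our coefficients let us dispense with embedded resolution of the cycle and with Bertini theorems over $R$. Lemmas~\ref{lem:dual} and~\ref{lem:positivity} play the part of the analysis of the closed fiber in \cite[\S~3]{EW}. Positivity of this kind is familiar from the monodromy-weight theorem for surfaces \cite{RZ}, and we claim no novelty for it. Esnault--Wittenberg also proved the vanishing of $H^3_\nr(X,\Q_\ell/\Z_\ell)$ for simply connected surfaces of geometric genus zero over strictly local fields of characteristic zero \cite[Introduction]{EW}.

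\subsection{Notation}
Cohomology is \'etale unless marked otherwise. We put $\Lambda_n=\Z/\ell^n$, $\Li=\Q_\ell/\Z_\ell$ and $K=k(X)$. For an abelian group $A$, we let $T_\ell A=\varprojlim_n A[\ell^n]$. A bar over a variety denotes base change to a separable closure of its ground field. Replacing $k$ by $H^0(X,\sO_X)$ and $R$ by its integral closure affects neither the hypotheses nor the conclusions. So we assume that $X$ is geometrically connected.

We call $a\in A$ \emph{negligible} if $a\otimes\lambda=0$ in $A\otimes\Li$ for all $\lambda\in\Li$. Negligible elements form a subgroup, and they are preserved by homomorphisms. An element divisible by all powers of $\ell$ is negligible. Since $\Li$ is divisible, $a$ is negligible as soon as a nonzero multiple of it is. A cycle with rational coefficients is called negligible if a nonzero integral multiple of it has negligible class in the Chow group.

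\section{The coniveau exact sequence}\label{sec:coniveau}
In this section, we reduce the vanishing of $H^3_\nr$ to two finiteness statements. Let $Z$ be $X$ or $\sX$, and let $\Lambda$ be $\Lambda_n$ or $\Li$. By absolute purity \cite{Fujiwara}, the coniveau spectral sequence reads
\begin{equation}\label{eqn:coniveau}
E_1^{i,j}=\bigoplus_{x\in Z^{(i)}}H^{j-i}(k(x),\Lambda(2-i))\ \Rightarrow\ H^{i+j}(Z,\Lambda(2)).
\end{equation}
Up to sign, its rows are the complexes of residue maps of \cite[\S~1]{Kato} (see \cite{JSS}). In particular $E_2^{2,2}=\CH^2(Z)\otimes\Lambda$.

We define $H^3_\nr(Z,\Lambda)=E_2^{0,3}$. This is the group of classes in $H^3(K,\Lambda(2))$ with no residue in codimension one on $Z$. We put $H^3_\nr(Z,\Z_\ell)=\varprojlim_n H^3_\nr(Z,\Lambda_n)$. For the smooth variety $X$ one has $E_2^{i,j}=H^i_\zar(X,\sH^j(\Lambda(2)))$ by \cite{BO}, so this agrees with the earlier definition. No such identification is needed for $\sX$.

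As $E_1^{i,j}=0$ for $i>j$, we have an exact sequence
\begin{equation}\label{eqn:BO}
0\to E_2^{1,2}\to H^3(Z,\Lambda(2))\to H^3_\nr(Z,\Lambda)\to \CH^2(Z)\otimes\Lambda\xrightarrow{\cyc}H^4(Z,\Lambda(2)).
\end{equation}

\begin{lem}\label{lem:criterion}
We have $H^3_\nr(Z,\Z_\ell)=T_\ell H^3_\nr(Z,\Li)$, and this group is torsion-free. Suppose that
\begin{enumerate}
\item $\cyc$ has finite kernel on $\CH^2(Z)\otimes\Li$, and
\item the image of $H^3(Z,\Li(2))$ in $H^3(K,\Li(2))$ is finite.
\end{enumerate}
Then $H^3_\nr(Z,\Li)$ is finite and $H^3_\nr(Z,\Z_\ell)=0$.
\end{lem}
\begin{proof}
Let $F$ be a field in which $\ell$ is invertible, and let $j\in\{1,2\}$. By Kummer theory and the Merkurjev--Suslin theorem \cite{MS}, the group $H^j(F,\Li(j))=K_j(F)\otimes\Li$ is divisible. Hence $H^{j+1}(F,\Lambda_n(j))=H^{j+1}(F,\Li(j))[\ell^n]$. It follows that $H^3_\nr(Z,\Lambda_n)=H^3_\nr(Z,\Li)[\ell^n]$, which gives the first assertion. The second follows from \eqref{eqn:BO}.
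\end{proof}

\section{Surfaces over strictly local fields}\label{sec:strict}
In this section $\F$ is separably closed. We verify the two conditions of Lemma~\ref{lem:criterion} for $X$.

\subsection{Zero-cycles}
\begin{lem}\label{lem:zero-cycles}
Every zero-cycle of degree zero on $X$ is negligible.
\end{lem}
\begin{proof}
Pulling back to a finite extension of $k$ and pushing forward multiplies a cycle by the degree of the extension. So we may extend $k$. We may then suppose that the cycle is a sum of push-forwards of degree zero divisors on smooth, projective, geometrically connected curves.

Let $J$ be the Jacobian of such a curve, and let $\sJ^0$ be the identity component of its N\'eron model. Multiplication by $\ell$ on $\sJ^0$ is \'etale and surjective \cite[\S~7.3]{BLR}, and $R$ is strictly henselian. So $\sJ^0(R)$ is $\ell$-divisible. It has finite index in $J(k)$, and hence every element of $J(k)$ is negligible.
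\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}
Fix a closed point $x\in X$. By Lemma~\ref{lem:zero-cycles}, every element of $\CH_0(X)\otimes\Li$ has the form $[x]\otimes\lambda$. Its class in $H^4(\ov X,\Li(2))=\Li$ is $\deg(x)\lambda$. This proves condition (1).

By hypothesis and Bertini's theorem, $H^2(\ov X,\Q_\ell(1))$ is spanned by the classes of finitely many smooth very ample curves. Each is defined over a finite separable extension of $k$. Their disjoint union is thus a smooth projective $k$-curve $D$ with a finite map $f\colon D\to X$. The group $G=\Gal(\ov k/k)$ has $\ell$-cohomological dimension one. The Hochschild--Serre spectral sequence and the Gysin maps $f_*$ therefore give a commutative diagram with exact rows
\[
\begin{array}{ccccc}
0\to H^1(G,H^0(\ov D,\Q_\ell(1)))&\to&H^1(D,\Q_\ell(1))&\to&H^1(\ov D,\Q_\ell(1))^G\to0\\
\downarrow&&\downarrow&&\downarrow\\
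0\to H^1(G,H^2(\ov X,\Q_\ell(2)))&\to&H^3(X,\Q_\ell(2))&\to&H^3(\ov X,\Q_\ell(2))^G\to0.
\end{array}
\]
The left arrow is surjective because $H^1(G,-)$ is right exact. The map $f_*f^*\colon H^1(\ov X,\Q_\ell(1))\to H^3(\ov X,\Q_\ell(2))$ is cup product with an ample class, so it is bijective by the hard Lefschetz theorem \cite[Thm.~4.1.1]{Deligne}. Thus $f^*(f_*f^*)^{-1}$ is a $G$-equivariant section of $f_*$, and the right arrow is surjective too.

It follows that every class in $H^3(X,\Q_\ell(2))$ vanishes on $X\setminus f(D)$. The map $H^3(X,\Q_\ell(2))\to H^3(X,\Li(2))$ has finite cokernel, since $H^4(X,\Z_\ell(2))$ is a finitely generated $\Z_\ell$-module. This proves condition (2). \qed

\section{Unramified cohomology of the model}\label{sec:model}
From now on, $\F$ is finite. The goal of this section is to show that $H^3_\nr(\sX,\Z_\ell)=0$. The hypotheses of Theorem~\ref{thm:finite} play no role here.

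Let $Y_1,\dots,Y_r$ be the irreducible components of $Y$. A curve on a proper $R$-scheme is an integral closed subscheme of dimension one. It is \emph{vertical} if it lies in the closed fiber, and \emph{horizontal} otherwise. A horizontal curve is finite over the henselian ring $R$, hence local. It therefore lies in every open set containing its closed point. Intersection numbers are degrees over $\F$, and we use the projection formula as in \cite[\S~20.1]{Fulton}. Note that $\CH^2(\sX)=\CH_1(\sX)$.

\subsection{Negligible one-cycles}
\begin{lem}\label{lem:curve}
Let $S$ be a regular, proper and flat $R$-scheme of pure dimension two. A $\Q$-divisor on $S$ which has degree zero on every vertical curve is negligible.
\end{lem}
\begin{proof}
Let $S_0$ be the reduced closed fiber. The line bundles on $S_0$ of degree zero on every component are $\F$-points of the algebraic group $\Pic^0_{S_0/\F}$ \cite[\S~9.2]{BLR}, so they form a finite group. A multiple of the divisor thus defines a line bundle $L$ which is trivial on $S_0$. By the Kummer sequence and proper base change, $\Pic(S)/\ell^n$ injects into $H^2(S,\mu_{\ell^n})=H^2(S_0,\mu_{\ell^n})$. Hence $L$ is divisible by every $\ell^n$.
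\end{proof}

\begin{lem}\label{lem:affine}
Let $z$ be a $\Q$-linear combination of horizontal curves contained in an affine open subset $U\subset\sX$. If $z\cdot Y_i=0$ for all $i$, then $z$ is negligible.
\end{lem}
\begin{proof}
We may replace $R$ by a finite \'etale extension. Indeed, the hypotheses persist by the projection formula, and pushing forward recovers a multiple of $z$. So we can assume that the $Y_i$ are geometrically irreducible. Let $W$ be the support of $z$, which we may suppose nonempty.

We first put $W$ on a surface. Choose generators $g_a$ of the ideal of $W$ in $\sO(U)$, and generators $x_b$ of the $R$-algebra $\sO(U)$ with $x_0=1$. The products $g_ax_b$ define an immersion of $U\setminus W$ into some $\P^N_R$. By Bertini's theorem \cite[Cor.~6.11]{Jouanolou}, a general hyperplane over $\ov\F$ cuts each nonempty $Y_i\cap(U\setminus W)$ in a smooth irreducible curve which is contained in no other $Y_j$. We enlarge $\F$ so that such a hyperplane is defined over it, and we let $E_i\subset Y_i$ be the closures of these curves. Lifting the equation of the hyperplane to $R$ gives a function $g\in\sO(U)$ vanishing on $W$.

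Let $T\subset\sX$ be the reduced closure of $\{g=0\}$. It contains $W$, has pure dimension two and is flat over $R$. Its vertical curves meeting $U$ are the $E_i$. At the generic point of $E_i$, it is regular and transversal to $Y_i$. Let $f\colon S\to T$ be a resolution of singularities \cite{Lipman78}. A vertical curve $E\subset S$ is of one of three kinds:
\begin{enumerate}
\item[(a)] $f(E)$ is a point of $W$;
\item[(b)] $f(E)$ is disjoint from $W$;
\item[(c)] $E$ is the strict transform $\wt E_i$ of some $E_i$ meeting $W$.
\end{enumerate}

Choose a $\Q$-divisor $\wt z$ supported on $f^{-1}(W)$ with $f_*\wt z=z$. The curves of kind (a) are contracted, so their intersection matrix is negative definite \cite[Lem.~14.1]{Lipman69}. After adding a rational combination of them, we can assume that $\wt z$ is orthogonal to all of them. It is orthogonal to the curves of kind (b), which it does not meet. Finally, for $\wt E_i$ of kind (c), the divisor $f^*Y_i-\wt E_i$ involves only curves of kinds (a) and (b). Hence
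\[
\wt z\cdot\wt E_i=\wt z\cdot f^*Y_i=z\cdot Y_i=0.
\]
By Lemma~\ref{lem:curve}, $\wt z$ is negligible, and so is $z=f_*\wt z$.
\end{proof}

\subsection{Vanishing for the model}
Fix a finite affine open cover of $\sX$. For each $i$, choose a closed point $y_i\in Y_i$ which lies on no other component and belongs to every member of the cover that meets $Y_i$. Lifting two local parameters of $Y_i$ at $y_i$, we get a regular horizontal curve $H_i$ which meets $Y$ only at $y_i$, transversally.

\begin{prop}\label{prop:model}
Every element of $\CH_1(\sX)\otimes\Li$ has the form $\sum_i[H_i]\otimes\lambda_i$. The group $H^3_\nr(\sX,\Li)$ is finite, and $H^3_\nr(\sX,\Z_\ell)=0$.
\end{prop}
\begin{proof}
Let $C\subset\sX$ be a horizontal curve, and let $U$ be a member of the cover containing it. Put
\[
z=C-\sum_i\frac{C\cdot Y_i}{\deg(y_i)}\,H_i .
\]
Then $z\cdot Y_i=0$ for all $i$. If $H_i$ occurs in the sum, then $Y_i$ meets $U$, and so $H_i\subset U$. Thus $z$ is negligible by Lemma~\ref{lem:affine}.

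Next, let $C$ be vertical. Choose an integral surface in $\sX$ which contains $C$ and is flat over $R$, and a curve $C'$ over $C$ on its normalization. By the approximation theorem, the normalization has a rational function with valuation one along $C'$ and zero along its other vertical curves. So a positive multiple of $C$ is rationally equivalent to a horizontal cycle. This proves the first assertion.

We now apply Lemma~\ref{lem:criterion}. By transversality, the restriction of $\cyc(\sum_i[H_i]\otimes\lambda_i)$ to $Y_j$ is $\cyc([y_j]\otimes\lambda_j)$, which has degree $\deg(y_j)\lambda_j$. This gives condition (1). By \cite[Cor.~3.3.4]{Deligne}, $H^j(\ov Y,\Q_\ell)$ has weights at most $j$. So $1$ is not an eigenvalue of Frobenius on $H^j(\ov Y,\Q_\ell(2))$ for $j\le3$, and $H^3(Y,\Q_\ell(2))=0$. Hence $H^3(\sX,\Li(2))=H^3(Y,\Li(2))$ is finite, which gives condition (2).
\end{proof}

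\section{Residues along the closed fiber}\label{sec:residues}
In this section, we show that under the hypotheses of Theorem~\ref{thm:finite} a class in $H^3_\nr(X,\Z_\ell)$ has no residue along $Y$. We write $\sum_i m_iY_i$ for the closed fiber of $\sX$. We let $\theta\in H^1(\F,\Z_\ell)$ be the character sending Frobenius to $1$, and we use the same letter for its pull-backs.

\subsection{The dual complex}
Let $\Gamma$ be the dual complex of $Y$, formed over $\F$. Its vertices are the indices $i$. Its edges are the irreducible components of the intersections $Y_i\cap Y_j$, which we call double curves. Its triangles are the points of the triple intersections. For an oriented edge $e\colon i\to j$, we let $C_e$ be the corresponding double curve and $\bar e$ the opposite edge. A $1$-cochain is a function $b$ on oriented edges with $b(\bar e)=-b(e)$. It defines on each $Y_i$ a divisor
\[
D_i(b)=\sum_{e\colon i\to j}m_j\,b(e)\,C_e ,
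\]
where the sum runs over all edges starting at $i$.

\begin{lem}\label{lem:dual}
If $\Alb_X$ has potentially good reduction, then $H^1(\Gamma,\Q)=0$.
\end{lem}
\begin{proof}
Over a finite extension of $k$, the action of $G=\Gal(\ov k/k)$ on $H^1(\ov X,\Q_\ell)=H^1(\ov{\Alb}_X,\Q_\ell)$ becomes unramified and pure of weight one. So $H^1(\ov X,\Q_\ell)^G=0$, and $H^1(X,\Q_\ell)=H^1(k,\Q_\ell)=\Q_\ell\theta$. Since $\sX$ is normal, $H^1(Y,\Q_\ell)=H^1(\sX,\Q_\ell)$ injects into this group, and therefore equals $\Q_\ell\theta$. The Mayer--Vietoris spectral sequence for the components of $Y$ gives an exact sequence
\[
0\to H^1(\Gamma,\Q_\ell)\to H^1(Y,\Q_\ell)\to\bigoplus_iH^1(Y_i,\Q_\ell).
\]
The last map does not kill $\theta$, so it is injective.
\end{proof}

\begin{lem}\label{lem:positivity}
Suppose that $H^1(\Gamma,\Q)=0$. Let $b$ be a $\Q_\ell$-valued $1$-cochain such that every $D_i(b)$ is numerically trivial. Then $b=0$.
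\end{lem}
\begin{proof}
The conditions on $b$ are linear equations with integer coefficients. So we may assume that $b$ is $\Q$-valued.

Fix $e\colon i\to j$ and put $C=C_e$. For a triple point $P\in C$, let $Y_h$ be the third component through $P$ and put $w_P=m_h\deg(P)$. Let $e'_P\colon i\to h$ and $e''_P\colon j\to h$ be the other sides of the triangle $P$. The self-intersection of $C$ is $Y_j\cdot C$ on $Y_i$, and it is $Y_i\cdot C$ on $Y_j$. Intersecting $C$ with $D_i(b)$, with $D_j(b)$ and with the principal divisor $\sum_s m_sY_s$, we get
\begin{align*}
m_j\,b(e)\,(Y_j\cdot C)+\textstyle\sum_{P\in C} w_P\,b(e'_P)&=0,\\
-m_i\,b(e)\,(Y_i\cdot C)+\textstyle\sum_{P\in C} w_P\,b(e''_P)&=0,\\
m_i(Y_i\cdot C)+m_j(Y_j\cdot C)+\textstyle\sum_{P\in C} w_P&=0.
\end{align*}
Subtract the first equation from the second, and add $b(e)$ times the third. This gives
\[
\sum_{P\in C}w_P\,\bigl(b(e)+b(e''_P)-b(e'_P)\bigr)=0.
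\]
The bracket is the coboundary $db(P)$, for the orientation of $P$ determined by $e$. Multiply by $m_im_j\,b(e)$ and sum over all edges. The result does not depend on how the edges are oriented, and each triangle occurs once for each of its three sides. We obtain
\[
\sum_P m_im_jm_h\deg(P)\,db(P)^2=0,
\]
where $i,j,h$ are the vertices of $P$. Thus $db=0$.

By hypothesis, there are $c_i\in\Q$ with $b(e)=c_j-c_i$ for all $e\colon i\to j$. If $c_i$ is minimal, then $D_i(b)$ is effective and numerically trivial on the projective surface $Y_i$, so it is zero. Hence $c_j=c_i$ for every neighbor $j$ of $i$. As $\Gamma$ is connected, $c$ is constant and $b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
Let $\alpha\in H^3_\nr(X,\Z_\ell)$. This group is torsion-free, so we may replace $\alpha$ by a nonzero multiple. Let
\[
\beta_i=(\beta_{i,n})_n\in{\varprojlim}_nH^2(\F(Y_i),\Lambda_n(1))=T_\ell\Br(\F(Y_i))
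\]
be its residue along $Y_i$. For $e\colon i\to j$, let $\chi_e\in\varprojlim_nH^1(\F(C_e),\Lambda_n)$ be the residue of $\beta_i$ along $C_e$. The row $E_1^{\bullet,3}$ of \eqref{eqn:coniveau} for $\sX$ is a complex, and $\alpha$ has no residue on $X$. Consequently $\beta_i$ is unramified away from the double curves, and $\chi_{\bar e}=-\chi_e$.

\smallskip
\emph{Step 1: the $\chi_e$ are constant.} Each $\chi_e$ is a continuous $\Z_\ell$-valued character of the absolute Galois group of the global field $\F(C_e)$. View it, by class field theory, as a character of the id\`ele class group. It kills the local unit groups, which have open subgroups of order prime to $\ell$. The divisor class group of degree zero is finite, so $\chi_e$ factors through the degree. It is therefore a $\Q_\ell$-multiple of $\theta$. After replacing $\alpha$ by a multiple, we can write
\[
\chi_e=m_im_j\,b(e)\,\theta
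\]
for a $\Z_\ell$-valued $1$-cochain $b$.

\smallskip
\emph{Step 2: the $\chi_e$ vanish.} Fix $i$ and $n$. Let $\Sigma\subset Y_i$ be the set of triple points, and let $Y_i^o\subset Y_i$ be the complement of the double curves. By purity for the Brauer group of a smooth surface \cite[\S~6]{Grothendieck}, an unramified class extends. So $\beta_{i,n}$ comes from the first term of the Gysin exact sequence
\[
H^2(Y_i^o,\Lambda_n(1))\to\bigoplus_{e\colon i\to j}H^1(C_e\setminus\Sigma,\Lambda_n)\to H^3(Y_i\setminus\Sigma,\Lambda_n(1)).
\]
Hence $m_i\,\theta\cup\cyc(D_i(b))$ vanishes on $Y_i\setminus\Sigma$. It vanishes on $Y_i$ as well, because $H^3_\Sigma(Y_i,\Lambda_n(1))=0$. Take its cup product with the class of any divisor $D'$ on $Y_i$, and push forward to $H^1(\F,\Lambda_n)=\Lambda_n\theta$. We find that
\[
m_i\,(D_i(b)\cdot D')\equiv0\pmod{\ell^n}.
\]
Since $n$ is arbitrary, $D_i(b)$ is numerically trivial. By Lemmas~\ref{lem:dual} and~\ref{lem:positivity}, $b=0$.

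\smallskip
\emph{Step 3: conclusion.} Each $\beta_i$ is now unramified on all of $Y_i$. By purity, it lies in $T_\ell\Br(Y_i)$, which is zero by the Tate conjecture. So $\alpha\in H^3_\nr(\sX,\Z_\ell)$, and $\alpha=0$ by Proposition~\ref{prop:model}. \qed

\subsection{Proof of Corollary~\ref{cor:cycle}}
Here $\F$ may be finite or separably closed. Consider \eqref{eqn:BO} for $Z=X$ and $\Lambda=\Lambda_n$. The first assertion follows from the left exactness of inverse limits. For the second, we have exact sequences
\[
0\to I_n\to H^3_\nr(X,\Lambda_n)\to\Ker\bigl(\CH_0(X)/\ell^n\to H^4(X,\Lambda_n(2))\bigr)\to0,
\]
where $I_n$ is a quotient of the finite group $H^3(X,\Lambda_n(2))$. They remain exact in the limit, and there the middle term is zero. \qed

\begin{remk}\label{remk:converse}
For finite $\F$, the vanishing of $H^3_\nr(X,\Z_\ell)$ implies the Tate conjecture for every $Y_i$. This settles the question, raised after \cite[Thm.~1.1]{KR}, of whether that hypothesis can be weakened.

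To see it, use \eqref{eqn:coniveau} for $\sX$ and $\Li$. The term $E_2^{1,3}=E_\infty^{1,3}$ embeds in the cokernel of $\cyc$. This cokernel is finite. Indeed, the map $H^4(\sX,\Li(2))\to\Li^r$ given by the degrees on the $Y_j$ has finite kernel by the weight argument of Proposition~\ref{prop:model}, and the classes $[H_j]\otimes\lambda$ generate its target.

Suppose that $T_\ell\Br(Y_i)\neq0$. Then $\Br(Y_i)$ contains a subgroup $B\cong\Li$. It consists of cocycles in $E_1^{1,3}$ and, being divisible, it dies in $E_2^{1,3}$. Its preimage in $H^3(K,\Li(2))$ lies in $H^3_\nr(X,\Li)$ and is an extension of $B$ by the finite group $H^3_\nr(\sX,\Li)$. Such an extension has nonzero Tate module, so $H^3_\nr(X,\Z_\ell)\ne0$.
\end{remk}

\begin{thebibliography}{99}
\bibitem{BO} S. Bloch, A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{7} (1974), 181--201.

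\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995), 51--73.

\bibitem{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, C. Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983), 763--801.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{EW} H. Esnault, O. Wittenberg, \emph{On the cycle class map for zero-cycles over local fields}, with an appendix by S. Bloch, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 483--520.

\bibitem{Fujiwara} K. Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, in: Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 153--183.

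\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Grothendieck} A. Grothendieck, \emph{Le groupe de Brauer. III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{JSS} U. Jannsen, S. Saito, K. Sato, \emph{\'Etale duality for constructible sheaves on arbitrary schemes}, J. Reine Angew. Math. \textbf{688} (2014), 1--65.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem{Kato} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. Reine Angew. Math. \textbf{366} (1986), 142--183.

\bibitem{KR} A. Krishna, J. Rathore, \emph{Unramified cohomology and Brauer--Manin pairing}, arXiv:2609.09127 (2026).

\bibitem{Lipman69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

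\bibitem{Lipman78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{MS} A. S. Merkurjev, A. A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Math. USSR-Izv. \textbf{21} (1983), 307--340.

\bibitem{RZ} M. Rapoport, Th. Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem{SS} S. Saito, K. Sato, \emph{A finiteness theorem for zero-cycles over $p$-adic fields}, with an appendix by U. Jannsen, Ann. of Math. (2) \textbf{172} (2010), 1593--1639.

\bibitem{Tate} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., 1994, 71--83.
\end{thebibliography}

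\end{document}
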